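\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{A Verdier-type Riemann-Roch theorem for Chern-Schwartz-MacPherson classes without compactness or global factorization}
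\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the defect in the Verdier-type Riemann-Roch formula for Chern-Schwartz-MacPherson classes for local complete intersection morphisms, and more generally for morphisms with a perfect obstruction theory. No ambient space, global factorization or global resolution is assumed, and analytic spaces need not be compact. The formula holds in integral Chow groups and in integral Borel-Moore homology, and in every codimension it has the shape of the hypersurface formula of Parusi\'nski-Pragacz. It implies Sch\"urmann's defect formula for non-compact complex spaces, as he expected. It also computes the Milnor class of a local complete intersection which cannot be embedded into a manifold.
\end{abstract}

\section*{Introduction}

MacPherson's transformation $c_*:F(X)\to H_*(X)$ attaches a homology class to each constructible function \cite{M,Kw}. It is covariant for proper maps, and on a manifold it sends $1_X$ to $c^*(TX)\cap[X]$. We treat two contexts in parallel:
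\begin{itemize}
\item {\bf algebraic:} separated schemes of finite type over $\CC$, with $H_k=A_k$ the Chow group;
\item {\bf analytic:} finite dimensional Hausdorff complex spaces with countable topology, not necessarily reduced or compact, with $H_k=H^{BM}_{2k}(\cdot,\mathbb{Z})$.
\end{itemize}
For a smooth morphism $f:X\to Y$ and $\alpha\in F(Y)$, the Verdier-type Riemann-Roch formula
\begin{equation}\label{smooth}
c_*(f^*\alpha)=c^*(T_f)\cap f^!c_*(\alpha)
\end{equation}
holds in both contexts (\cite[thm.2.2]{Y}, \cite[Introduction]{Sch}). For local complete intersection morphisms it fails. Sch\"urmann \cite[thm.0.1]{Sch} found the defect for a regular embedding $i:X\hookrightarrow Y$ with normal bundle $\pi:N\to X$:
\begin{equation}\label{old}
c^*(N)^{-1}\cap i^!c_*(\alpha)-c_*(i^*\alpha)=c^*(N)^{-1}\cap 0^!c_*\bigl(Sp_{X\backslash Y}(\alpha)-\pi^*i^*\alpha\bigr)\;.
\end{equation}
Here $Sp_{X\backslash Y}$ is Verdier's specialization to the normal cone \cite{V2}, and $0^!$ denotes the inverse of the pullback to a vector bundle.

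This result has three limitations. Analytic spaces have to be compact, because the proof rests on Verdier's specialization theorem \cite{V1}; the general case is left open in \cite[rem.1.1]{Sch}. The extension to local complete intersection morphisms \cite[cor.0.3]{Sch} requires a global factorization into a regular embedding and a smooth morphism, and is expressed in terms of it. Finally, only in codimension one is the right hand side reduced to the simple form $c^*(N)^{-1}\cap c_*(\mu(\alpha))$, with $\mu$ the vanishing cycles, which generalizes the formula of Parusi\'nski-Pragacz \cite{PP}. We remove all three.

Call $f:X\to Y$ \emph{virtually smooth} if it is equipped with a perfect obstruction theory $\EE$ in the sense of \cite{BF}. Every local complete intersection morphism is virtually smooth, with $\EE$ its cotangent complex. The following notation is explained in Section \ref{sec:mu}.
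\begin{itemize}
\item $T_f=\EE^\vee$ is the virtual tangent complex and $\Ob_f=h^1(T_f)$ the obstruction sheaf.
\item $f^!:H_*(Y)\to H_*(X)$ is the virtual pullback. For a local complete intersection morphism with a global factorization it is the usual Gysin map.
\item $q:P_f=\Proj\Sym\Ob_f\to X$ is the projection, and $\cO(1)$ is the tautological line bundle. For a regular embedding, $P_f$ is the bundle of lines in $N^\vee$.
\item $\mu_f:F(Y)\to F(P_f)$ is given locally by the vanishing cycles of $\sum_j\xi_js_j$, where $s_1,\dots,s_r$ are equations of $X$ in a space smooth over $Y$.
\end{itemize}
As part of our finite dimensionality convention, we require that the fibers of $\Omega_{X/Y}$ and $\Ob_f$ have bounded dimension. This is automatic in the algebraic context, for compact $X$, and for all regular embeddings and all globally factorizable local complete intersection morphisms. With rational coefficients it can be dropped (Remark \ref{rem:unbounded}).

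\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a virtually smooth morphism, in the algebraic or the analytic context. Then for every $\alpha\in F(Y)$ one has in $H_*(X)$:
\begin{equation}\label{main}
c^*(T_f)\cap f^!c_*(\alpha)-c_*(f^*\alpha)=q_*\Bigl(c^*(\cO(1))^{-1}\cap c_*\bigl(\mu_f(\alpha)\bigr)\Bigr)\;.
\end{equation}
\end{thm}

For smooth $f$ the space $P_f$ is empty. For a regular embedding of codimension one, $P_f=X$ and $\cO(1)=N$, and (\ref{main}) becomes \cite[cor.0.2]{Sch}. Applying this case to the deformation to the normal cone settles \cite[rem.1.1]{Sch}:

\begin{cor}\label{cor:sp}
Let $X$ be a closed subspace of a complex space $Y$, compact or not, and let $sp:H_*(Y)\to H_*(C_XY)$ be the specialization to the normal cone. Then $sp\circ c_*=c_*\circ Sp_{X\backslash Y}$. If the embedding is regular, then (\ref{old}) holds.
\end{cor}

When $Y$ is a point we write $T_X$, $\Ob_X$, $P_X$, and put $\mu_X=\mu_f(1)$ and $[X]^{\vir}=f^![pt]$.

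\begin{cor}\label{cor:abs}
Every virtually smooth space $X$ satisfies
\begin{equation}\label{abs}
c^*(T_X)\cap[X]^{\vir}-c_*(1_X)=q_*\bigl(c^*(\cO(1))^{-1}\cap c_*(\mu_X)\bigr)\;.
\end{equation}
If $X$ is a local complete intersection, embeddable or not, the left hand side is its Milnor class.
\end{cor}

The closest earlier results concern (\ref{abs}) when $X$ is globally the zero space of a section of a vector bundle on a manifold $M$. The hypersurface $\sum\xi_js_j=0$ was brought into this subject by Callejas-Bedregal, Morgado and Seade (see \cite{CCMS}). Aluffi \cite{Al1} obtained from it a Segre class version of (\ref{abs}) in $A_*(M)$. For compact $M$, the image of (\ref{abs}) in $H_*(M)$ is \cite[thm.2.2, 2.3]{CCMS}. Very recently Aluffi \cite[thm.5.1, prop.5.2]{Al2} lifted his formulas to $A_*(X)$ by adding a trivial equation. So the shape of the right hand side is due to these authors. What is new in Theorem \ref{thm:main} is that it is intrinsic to $f$, and that the identity holds without global equations, ambient space or compactness, for singular $Y$ and arbitrary $\alpha$. An identity between homology classes cannot be checked locally, so this needs a different proof.

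We first prove (\ref{abs}) and then deduce (\ref{main}) by resolution of singularities. As observed by Jiang-Thomas \cite{JT}, the cone $\Spec\Sym\Ob_X$ is locally a critical locus. Hence it carries a Lagrangian cycle as in Behrend's work \cite{Be}. We evaluate this cycle in two ways. Its decomposition into conormal varieties leads to $c_*(1_X)$ and $c_*(\mu_X)$. A degeneration leads to $c^*(T_X)\cap[X]^{\vir}$. The degeneration is a version of the double deformation space of \cite{KKP}, combined with the canonical rational equivalence of Vistoli and Kresch \cite{Kr}. We show that it consists of cycles in globally defined coherent sheaves, in the sense of Chang-Li \cite{CL}, and cycles can be glued.

\section{The vanishing cycle transformation of a virtually smooth morphism}\label{sec:mu}

A locally finite sum of functions, cycles or homology classes always means a proper push forward from a disjoint union. In the algebraic context such sums are finite. Projective bundles parametrize lines. We use the following standard facts.
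\begin{itemize}
\item {\bf Euler obstructions \cite{M}:} A constructible function is uniquely a locally finite combination of the functions $\Eu_Z$, with $Z$ closed and irreducible. One has $c_*(\Eu_Z)=\nu_*(c^*(\tilde T)\cap[\tilde Z])$, where $\nu:\tilde Z\to Z$ is the Nash blow-up and $\tilde T$ the Nash bundle.
\item {\bf resolution:} Every $\alpha\in F(Y)$ equals $g_*\alpha'$, with $g:Y'\to Y$ proper, $Y'$ smooth and $\alpha'$ locally constant. This follows from resolution of singularities by induction on the dimension of the support.
\item {\bf vanishing cycles (see \cite[\S1]{Sch}):} For a function $W$, let $\psi_W$ be the nearby cycles and $\phi_W(\alpha)=\psi_W(\alpha)-\alpha|_{W=0}$. So $\phi_W(1)$ is the Euler characteristic of the Milnor fiber minus $1$. Both commute with proper push forward and smooth pullback, and do not change if $W$ is multiplied by a unit.
\item {\bf Thom-Sebastiani \cite{Mas}:} If $z,\zeta$ are two new variables, then $\phi_{W+z\zeta}(pr^*\alpha)(x,0,0)=\phi_W(\alpha)(x)$.
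\end{itemize}

Let $\LL_f$ be the cotangent complex of $f$, truncated to the degrees $-1,0$ (see \cite{BuF} for the analytic context). If an open set $U\subset X$ is a closed subspace, with ideal $I$, of a space $M$ smooth over $Y$, then $\LL_f|_U=[I/I^2\to\Omega_{M/Y}|_U]$. A perfect obstruction theory is a morphism $\EE\to\LL_f$ in the derived category which is bijective on $h^0$ and surjective on $h^{-1}$, where $\EE$ is locally a complex of vector bundles in degrees $-1,0$.

A \emph{chart} $(M,E,s)$ consists of such an embedding $U\subset M$, a section $s$ of a vector bundle $E$ on $M$ with zero space $U$, and an isomorphism
\[\EE|_U\simeq[E^\vee|_U\xrightarrow{ds}\Omega_{M/Y}|_U]\]
under which $\EE\to\LL_f$ becomes $(s,id)$. Its \emph{stabilizations} are the charts $(M\times\CC^k,E\oplus\cO^k,(s,z))$, with $z$ the coordinates of $\CC^k$. We include a proof of the following familiar lemma, since all our gluing rests on it.

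\begin{lem}\label{lem:chart}
Every $x\in X$ lies in a chart. Any two charts have stabilizations which are isomorphic over $Y$ in an analytic neighborhood of $x$, by an isomorphism inducing the identity on $X$ and on $\Ob_f$.
\end{lem}

\begin{proof}
Choose $M$ with $\Omega_{M/Y}(x)=\Omega_{X/Y}(x)$. Represent $\EE\to\LL_f$ near $x$ by a chain map from a complex of free modules whose differential vanishes at $x$. This map is bijective in degree $0$, hence onto $I/I^2$ in degree $-1$. A lift to $I$ gives $s$.

Call a chart minimal if $ds(x)=0$. If $ds(x)$ has rank $k$, then $k$ components of $s$ are relative coordinates $z$. After a change of frame the other components do not depend on $z$. So every chart is locally a stabilization of a minimal one.

Now take two minimal charts. The identity of $U$ extends to a $Y$-morphism $M\to M'$, which is a local isomorphism by minimality. So let $M=M'$. Represent the identity of $\EE$ by a chain map between the two complexes. It commutes with the maps to $\LL_f$ up to a homotopy $\Omega_{M/Y}|_U\to I/I^2$. Lift this homotopy to $E'^\vee|_U$ and use it to modify the chain map. Its component $a:E^\vee|_U\to E'^\vee|_U$ then satisfies $s'\circ a\equiv s$ mod $I^2$. Since $I^2=I\cdot s'(E'^\vee)$, the map $a$ extends to $M$ in such a way that $s'\circ a=s$. By minimality $a$ is invertible.
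\end{proof}

Let $D_f=\Spec\Sym\Ob_f$. This is a cone over $X$ with $P_f=(D_f\setminus X)/\CC^*$. In a chart it is the subspace $\{s(x)=0,\ \xi\cdot ds(x)=0\}$ of the total space of $E^\vee$, and it lies in the zero set of
\[W:E^\vee\to\CC\;,\qquad W(x,\xi)=\xi\cdot s(x)\;.\]
Let $pr:E^\vee\to Y$ be the projection, and put
\[\tilde\mu_f(\alpha):=\phi_W(pr^*\alpha)|_{D_f}\;.\]
Stabilization replaces $W$ by $W+\sum z_j\zeta_j$. By Lemma \ref{lem:chart} and Thom-Sebastiani, $\tilde\mu_f(\alpha)$ is therefore a well defined constructible function on $D_f$. It is $\CC^*$-invariant, because $W$ is homogeneous in $\xi$. We define $\mu_f(\alpha)$ as the induced function on $P_f$. It has the following properties.

\begin{itemize}
\item[(V1)] {\bf proper direct image:} Let $g:Y'\to Y$ be proper, and give $f':X\times_YY'\to Y'$ the pulled back obstruction theory. Then $P_{f'}=P_f\times_YY'$, and $\mu_f(g_*\alpha')$ is the push forward of $\mu_{f'}(\alpha')$.
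\item[(V2)] {\bf normalisation:} For a regular embedding $i$ of codimension one with local equation $s$, one has $\mu_i=\phi_s$.
\item[(V3)] {\bf smooth target:} If $Y$ is smooth, then $X$ has a perfect obstruction theory $\EE_X$ over a point, for which all charts of $f$ are charts. There is a distinguished triangle $f^*\Omega_Y\to\EE_X\to\EE$. It induces a surjection $\Ob_f\to\Ob_X$, and $\mu_f(1_Y)$ is the extension by zero of $\mu_X$ from $P_X$ to $P_f$.
\item[(V4)] {\bf restriction to the vertex:} If $Y$ is a point, then $\tilde\mu_f(1)=-1$ on $X\subset D_f$.
\end{itemize}

Properties (V1) and (V2) follow from the facts recalled above, since charts pull back to charts. For (V3), define $\EE_X$ by a triangle $\EE_X\to\EE\oplus\LL_X\to\LL_f$, where the second map is the difference of the given maps. The asserted triangle comes from $f^*\Omega_Y\to\LL_X\to\LL_f$. In a chart, $\EE\oplus\LL_X\to\LL_f$ is a surjection of complexes with kernel $[E^\vee|_U\to\Omega_M|_U]$, so the chart is also one for $\EE_X$. The corresponding cone is the critical locus of $W$, and $\phi_W(1)$ vanishes outside it.

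For (V4) (compare \cite{JT}) we must show $\psi_W(1)(x,0)=0$. This is clear if $s$ vanishes identically near $x$. Otherwise let $g:M'\to M$ be a log resolution of $I$ which is an isomorphism off $U$. Then $\psi_W(1)$ is the push forward of $\psi_{W\circ g}(1)$. Near each point above $(x,0)$, and in a suitable frame, $W\circ g$ is $\xi_1$ times a non-constant monomial on $M'$. The Milnor fiber of a monomial in at least two variables has Euler characteristic zero.

\medskip
We now recall the operations on the left hand side of (\ref{main}). In the algebraic context, the Chern classes of a perfect complex are the operational classes determined on a quasi-projective envelope, where the complex has a global resolution \cite{St}. In the analytic context one tensors with the sheaf of continuous functions. By a partition of unity and our boundedness convention, $T_f$ then becomes a two-term complex of topological vector bundles. In both cases $c^*$ commutes with pullback and is multiplicative in distinguished triangles.

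The map $f^!$ is constructed in \cite{Man} for Chow groups, and in \cite[App.~A]{Pa} for complex analytic spaces. One specializes to the intrinsic normal cone of $f$, embeds this cone into the vector bundle stack $\mathfrak{E}=h^1/h^0(T_f)$, and applies the inverse of the pullback from $X$ to $\mathfrak{E}$. In cartesian squares, $f^!$ commutes with proper push forward and with restriction to open subsets. It also commutes with Chern classes of vector bundles on $Y$.

\section{Cycles in coherent sheaves}\label{sec:cycles}

The notion of this section is due to Chang-Li \cite{CL}; see \cite{KL} for its use on analytic spaces. We prove what we need, with integer coefficients and for cycles which need not be conic.

Let $\cG$ be a coherent sheaf on $S$ with fibers of bounded dimension. A \emph{presentation} is a surjection $V\to\cG|_U$ from a vector bundle on an open set $U$. A cycle on the total space of $V$ is \emph{admissible} if
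\begin{itemize}
\item[(i)] over each $x\in U$, its support is invariant under translation by $\ker(V(x)\to\cG(x))$;
\item[(ii)] in the analytic context, the closure of its support in $\PP(V\oplus\cO)$ is analytic.
\end{itemize}
Condition (i) means invariance under local sections of $\ker(V\to\cG)$. These translations form one-parameter groups, so (i) passes to irreducible components.

Near $x$ we can write $V=V_0\oplus V_1$, where $V_0(x)\simeq\cG(x)$ and $V_1$ maps to zero. The presentation $V_0$ is unique up to isomorphism, and its automorphisms over $\cG$ fix all admissible cycles. The admissible cycles on $V$ are the pullbacks of those on $V_0$. Hence the admissible cycles on any two presentations are in canonical bijection. A \emph{cycle in $\cG$} is a family of admissible cycles, on presentations covering $S$, which correspond to each other on overlaps. For algebraic cycles this can be checked in the analytic topology.

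Besides smooth pullback there are two operations.
\begin{itemize}
\item {\bf push forward:} Let $g:S'\to S$ be proper and $g^*\cG\to\cG'$ surjective. Then $g^*V$ is a presentation of $\cG'$. Pushing forward along $g^*V\to V$ takes cycles in $\cG'$ to cycles in $\cG$.
\item {\bf specialization:} Let $u:S\to B$ be a map to a smooth curve, and $b\in B$. The operation $\partial_{u=b}$ (or $\partial_b$) discards the components lying over $b$, and replaces each other component by the divisor $u^*b$ on it. The result is a cycle in $\cG|_{u=b}$. This operation commutes with push forward.
\end{itemize}

\begin{lem}\label{lem:z}
\begin{itemize}
\item[(a)] Every cycle $C$ in $\cG$ is the push forward of a cycle in a vector bundle over a smooth space, quasi-projective in the algebraic context.
\item[(b)] There is a unique additive assignment $C\mapsto z(C)\in H_*(S)$ which commutes with push forward and equals $0^!$ for vector bundles. It commutes with smooth pullback.
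\item[(c)] If $C$ is a cycle in a sheaf on $S\times B$, with $B=\CC$ or $\PP^1$, then $z(\partial_bC)\in H_*(S)$ does not depend on $b$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The \emph{base} of a component of $C$ in a presentation is the closure of its projection to $U$. It is an irreducible subvariety, by (ii). The bases of a given dimension glue to a closed subvariety of $S$. Decomposing these into irreducible components $Z$ gives a locally finite sum $C=\sum_ZC_Z$, in which the bases of $C_Z$ are the components of the sets $Z\cap U$.

Choose a proper modification $\rho:Z'\to Z$ such that $Q=\rho^*\cG/\text{torsion}$ is locally free \cite{Ro}. We may take $Z'$ smooth, and quasi-projective in the algebraic context. The strict transform of $C_Z$ in $\rho^*V$ is invariant under the subbundle $\ker(\rho^*V\to Q)$ over a dense open subset of $Z'$, hence everywhere. It therefore descends to a cycle $\bar C_Z$ on $Q$. This is the unique cycle on $Q$ whose components dominate $Z'$ and whose push forward is $C_Z$.

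(b) Fix such a $\rho$ for each $Z$, and put $z(C)=\sum_Z\rho_*0^!\bar C_Z$. By (a) it suffices to show $z(g_*C')=g_*0^!C'$ for a cycle $C'$ in a vector bundle $Q'$ on $S'$. We may assume that $C'$ is irreducible and that $S'$ is its base. Let $Z=g(S')$. After a modification of $S'$ we have $g=\rho\circ g'$, with $g':S'\to Z'$ surjective. Since $Q'$ is torsion free, $g^*\cG\to Q'$ factors through $g'^*Q$. Let $C''$ be the preimage of $C'$ in $g'^*Q$, so that $0^!C''=0^!C'$. The push forward of $C''$ to $Q$ is zero or a multiple of a variety dominating $Z'$. So it is the cycle $\bar C_Z$ attached to $g_*C'$. The claim follows, because $0^!$ commutes with proper push forward. Compatibility with smooth pullback reduces by (a) to vector bundles.

(c) For vector bundles, $z(\partial_bC)$ is the Gysin restriction of $z(C)$ to the fiber over $b$. By (a) and (b) the same holds for all sheaves. On $S\times B$ this restriction is independent of $b$.
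\end{proof}

Let $f:X\to Y$ be virtually smooth, with $Y$ smooth. The cycles of the normal cones $C_UM\subset E|_U$ in the charts are the pullbacks of the intrinsic normal cone in $\mathfrak{E}$ \cite{BF}. So they form a cycle $\mathfrak{c}_f$ in $\Ob_f$, and
\begin{equation}\label{virt}
f^![Y]=z(\mathfrak{c}_f)=z(\mathfrak{c}_X)=[X]^{\vir}\;,
\end{equation}
where $X$ carries the obstruction theory of (V3). Indeed, the part of the intrinsic normal cone with base $Z$ is the push forward of the preimage of $\bar C_Z$ under the smooth map $\rho^*\mathfrak{E}\to Q$. This gives the outer equalities. The middle one holds because $\mathfrak{c}_f$ is the push forward of $\mathfrak{c}_X$ for $g=id$ and $\Ob_f\to\Ob_X$.

\medskip
We also need a Porteous formula without global resolutions. Let $K$ be a perfect complex on $S$ of constant rank, locally of the form $\delta:K^0\to K^1$, such that $h^1(K)$ has fibers of bounded dimension. Let
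\[\kappa:\PP(K)=\Proj\Sym h^0(K^\vee)\to S\;.\]
Locally $\PP(K)$ is the zero space of the section $\delta$ of $K^1(1)$ on $\PP(K^0)$.

To a cycle $C$ in $\cG$ we attach a cycle $K\cdot C$ in $\kappa^*\cG\oplus\kappa^*h^1(K)(1)$ as follows. Replace each component $A\subset V$ of $C$ by the closure of
\begin{equation}\label{lin}
\{(v,\xi,\delta\xi/t,t)\;:\;v\in A,\ t\neq0\}\subset(V\oplus K^0\oplus K^1)\times\CC\;.
\end{equation}
Then apply $\partial_{t=0}$, remove $\{\xi=0\}$, and divide by the scalar action of $\CC^*$ on $K^0\oplus K^1$. The substitution $\xi\mapsto\xi+tb$ shows that the result is invariant under translation by $\delta(K^0)$. Adding an acyclic summand $[\cO\to\cO]$ multiplies it by the new coordinate line of $K^1$. So $K\cdot C$ is well defined. Its formation commutes with push forward and smooth pullback.

\begin{lem}\label{lem:porteous}
One has $\kappa_*z(K\cdot C)=c^{j}(-K)\cap z(C)$, where $j=1-\rk K$ and $c^*(-K)=c^*(K)^{-1}$.
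\end{lem}

\begin{proof}
By Lemma \ref{lem:z} we may assume that $\cG$ is a vector bundle and $S$ is a connected manifold. In the algebraic context we may assume that $S$ is quasi-projective, and then $K$ has a global resolution $K^0\to K^1$.

In the analytic context let $\bar S$ be the conjugate manifold. The product $S\times\bar S$ is a complexification of its diagonal, so the diagonal has a Stein neighborhood $S'$ by Grauert's theorem \cite{Gr}. The projection $S'\to S$ is a holomorphic submersion with a continuous section. By Poincar\'e duality, its pullback is injective on $H_*(S)$. So we may assume that $S$ is Stein. The sheaf $h^1(K)$ has fibers of bounded dimension. By Cartan's theorems and induction on the dimension of the support, it is generated by finitely many sections. These lift to a morphism $\cO^n[-1]\to K$, because $H^2(S,h^0(K))=0$. Its cone is a vector bundle, so again $K$ has a global resolution.

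The closures of the sets (\ref{lin}) now define a global cycle in $\cG\oplus K^1(1)$ on $\PP(K^0)\times\CC$. Its fiber at $t=1$ is the graph of $\delta$ over the pullback of $C$. By Lemma \ref{lem:z}(c), the image of $z(K\cdot C)$ in $H_*(\PP(K^0))$ is $c^{top}(K^1(1))$ capped with the pullback of $z(C)$. Its push forward to $S$ is $c^j(K^1-K^0)\cap z(C)$, by the definition of Segre classes \cite[ch.3]{Ful}.
\end{proof}

\section{The Lagrangian cycle of the dual obstruction cone}\label{sec:proof}

Let $X$ be virtually smooth over a point. Treating connected components separately, we assume that $d=\rk\EE$ is constant. Write $p:D\to X$ for the cone $\Spec\Sym\Ob_X$, and $P=P_X$. In a chart, $D$ is the critical space of $W$ on the manifold $E^\vee$, and $\dim E^\vee\equiv d$ mod $2$. The section $dW$ embeds the normal cone $C_DE^\vee$ into $\Omega_{E^\vee}|_D$, which is a presentation of $\Omega_D$. We will see that the cycles $[C_DE^\vee]$ define a cycle $\Lambda$ in $\Omega_D$.

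Let $\lambda\in\CC^*$ act on $D$ by $\xi\mapsto\lambda\xi$. On covectors we use the induced action multiplied by the scalar $\lambda$. Then the graph of $dW$ is invariant. For $m\geq0$ put
\[q_m:P_m=\bigl((D\times\CC^{m+1})\setminus(X\times\{0\})\bigr)/\CC^*=\Proj\Sym(\Ob_X\oplus\cO^{m+1})\to X\;.\]
An invariant cycle $C$ in an equivariant sheaf on $D$ induces, by pullback and descent, a cycle $C^{(m)}$ in a sheaf on $P_m$. The same applies to families over a curve, compatibly with specialization. We compute $q_{m*}z(\Lambda^{(m)})\in H_m(X)$ in two ways.

\begin{prop}\label{prop:A}
The cycle $\Lambda$ is well defined, and
\[q_{m*}z(\Lambda^{(m)})=(-1)^{d-m}\,c^{d-m}(T_X)\cap[X]^{\vir}\;.\]
\end{prop}

\begin{proof}
\emph{Step 1: a degeneration of $\Omega_D$.} On $D\times\CC$, with $u$ the coordinate of $\CC$, define the equivariant sheaf
\[\cF=\coker\bigl((dp,-u):p^*\Omega_X\to\Omega_D\oplus p^*\Omega_X\bigr)\;.\]
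Since $\Omega_{D/X}=p^*\Ob_X$, its restrictions to $u=1$ and $u=0$ are
\[\cF_1=\Omega_D\;,\qquad\cF_0=p^*\Ob_X\oplus p^*\Omega_X\;.\]
In a chart, the same definition with $E^\vee\to M$ in place of $p$ gives a vector bundle $\cV$ on $E^\vee\times\CC$. Its restriction to $D\times\CC$ is a presentation of $\cF$.

Choose coordinates $x_1,\dots,x_n$ on $M$ and a frame of $E$, so that $s=(s_1,\dots,s_r)$. We give the class of $(v\cdot d\xi+\omega,\omega')$ in $\cV$, where $\omega,\omega'\in\Omega_M$, the coordinates $(v,\eta)$ with $\eta=u\omega+\omega'$. The action of $\CC^*$ becomes $(x,\xi,v,\eta)\mapsto(x,\lambda\xi,v,\lambda\eta)$. Differentiating the equations of $D$ and $X$ shows that the kernel of $\cV\to\cF$ at $(x,\xi,u)$ consists of the vectors
\begin{equation}\label{kernel}
\bigl(ds(a),\ b\cdot ds+u\,\xi\cdot d^2s(a,\cdot)\bigr)\;,\qquad a\in\CC^n,\ b\in\CC^r\;.
\end{equation}

\emph{Step 2: two cycles in a chart.} Let $t$ be a second parameter. Let $\Gamma\subset\cV\times\CC$ be the closure of the graph of the section $(dW/tu,\,0)$ over $\{tu\neq0\}$. In coordinates this graph is
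\begin{equation}\label{graph}
v=\frac{s(x)}{tu}\;,\qquad\eta=\frac{\xi\cdot ds(x)}{t}\;.
\end{equation}
So $\Gamma\cap\{t=0\}$ lies over $D\times\CC$. The first cycle is $C=\partial_{t=0}[\Gamma]$.

For a prime divisor $\Delta\subset\{tu=0\}$ on the normalization of $\Gamma$, consider the non-zero meromorphic function
\[\varphi_\Delta=\bigl(u^{\mathrm{ord}_\Delta t}/t^{\mathrm{ord}_\Delta u}\bigr)|_\Delta\;.\]
One has $\sum_\Delta\mathrm{div}(\varphi_\Delta)=0$ as a cycle (compare \cite{Kr}). Indeed, on a resolution where $\{tu=0\}$ has simple normal crossings, the two contributions along each double intersection cancel. The identity pushes forward, and contracted divisors contribute zero, because a principal divisor on a compact curve has degree zero.

The second cycle $R$ is the sum of the closed graphs of the $\varphi_\Delta$ with $\Delta\subset\{t=u=0\}$, pushed forward to $\cV|_{D\times\{0\}}\times\PP^1$. Separating these $\Delta$ from the others in the identity above gives
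\begin{equation}\label{recip}
\partial_{t=0}\partial_{u=0}[\Gamma]-\partial_{u=0}C=\partial_0R-\partial_\infty R\;.
\end{equation}

\emph{Step 3: gluing.} We claim that the cycles $C$ define a cycle in $\cF$, and the cycles $R$ a cycle in the pullback of $\cF_0$ to $D\times\PP^1$. Both are canonically attached to the triple $(\Gamma,t,u)$. In particular they are $\CC^*$-invariant. They satisfy (ii), because Step 2 applies equally to the closure of the graph in the projective completion of $\cV$.

For (i), consider the substitution $(x,\xi)\mapsto(x+tua,\xi+tb)$. By (\ref{graph}) it changes $v$ and $\eta$ by
\[\frac{s(x+tua)-s(x)}{tu}\qquad\text{and}\qquad\frac{(\xi+tb)\cdot ds(x+tua)-\xi\cdot ds(x)}{t}\;.\]
These functions are holomorphic near $\{t=0\}$. So we obtain an isomorphism between neighborhoods of $\{t=0\}$ in $\cV\times\CC$ which preserves $\Gamma$, $t$ and $u$. On $\{t=0\}$ it is the translation by (\ref{kernel}). Hence $C$ and $R$ are admissible.

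It remains to compare charts. The definition of $\Gamma$ uses no coordinates. An isomorphism as in Lemma \ref{lem:chart} induces the identity on $D$, hence on $\cF$, and it matches the cycles. A stabilization adds base coordinates $z,\zeta$ and fiber coordinates $v',\eta'$, subject to $z=tuv'$ and $\zeta=t\eta'$. So $\Gamma$, $C$ and $R$ are multiplied by the space $\CC^{2k}$ of all $(v',\eta')$, which maps to zero in $\cF$. This proves the claim.

\emph{Step 4: the two ends.} Over $\{u\neq0\}$ we have $\cV=\Omega_{E^\vee}$. There $\Gamma$ is the product of $\CC^*$ with the deformation to the normal cone of $D$ in $E^\vee$, with parameter $tu$ \cite[rem.5.1.1]{Ful}. Hence $\Lambda=\partial_{u=1}C$, and this is a cycle in $\Omega_D$.

Over $\{t\neq0\}$ the coordinates $(x,v,tu)$ range over the deformation to the normal cone of $U$ in $M$. The coordinates $\xi$ and $t$ are free, and $\eta=\xi\cdot ds/t$. So on this open set, $\partial_{u=0}[\Gamma]$ is the family (\ref{lin}) for the cycle $\mathfrak{c}_X$ and the complex $E^\vee|_U\to\Omega_M|_U$. Put $K=\EE[-1]\oplus\cO^{m+1}$. Then $\PP(K)=P_m$, $h^1(K)=\Omega_X$, and
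\[\bigl(\partial_{t=0}\partial_{u=0}[\Gamma]\bigr)^{(m)}=K\cdot\mathfrak{c}_X\;.\]
Apply Lemma \ref{lem:z}(c) to $C^{(m)}$ and $R^{(m)}$, and use (\ref{recip}). This gives
\[z(\Lambda^{(m)})=z(\partial_{u=0}C^{(m)})=z(K\cdot\mathfrak{c}_X)\;.\]
Finally, $1-\rk K=d-m$ and $c^*(-K)=c^*(\EE)$. The proposition follows from Lemma \ref{lem:porteous} and (\ref{virt}).
\end{proof}

Write $\{\cdot\}_m$ for the component in $H_m$. Put $h=c^1(\cO_P(1))$ and $H=c^1(\cO_{P_m}(1))$.

\begin{prop}\label{prop:B}
One has
\[q_{m*}z(\Lambda^{(m)})=(-1)^{d-m}\Bigl\{c_*(1_X)+q_*\bigl((1+h)^{-1}\cap c_*(\mu_X)\bigr)\Bigr\}_m\;.\]
\end{prop}

\begin{proof}
We use the description of the characteristic cycle of vanishing cycles (\cite[cor.2.4]{PP}, \cite[\S1.2, \S4]{Be}). If $D\subset\{W=0\}$ is the critical space of a function $W$ on a manifold $A$, then $[C_DA]=\sum n_Z[T_Z^*A]$ is a combination of conormal varieties, and
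\[\sum_Z(-1)^{\dim Z}n_Z\Eu_Z=(-1)^{\dim A-1}\phi_W(1)\;.\]
Put $\beta=-\tilde\mu_f(1)\in F(D)$, with $f:X\to pt$, and write globally
\begin{equation}\label{beta}
(-1)^d\beta=\sum_Z(-1)^{\dim Z}n_Z\Eu_Z\;.
\end{equation}
The subvarieties $Z\subset D$ are $\CC^*$-invariant. By the local statement, $\Lambda=\sum n_Z\Lambda_Z$, where $\Lambda_Z$ is given in charts by the conormal variety of $Z$. Equivalently, $\Lambda_Z$ is the push forward of the zero section of $\tilde T^\vee$, for the Nash blow-up $\nu$ of $Z$ and the surjection $\nu^*\Omega_D\to\tilde T^\vee$.

Let $e=\dim Z$, and let $Z_m\subset P_m$ be the subvariety of dimension $e+m$ induced by $Z$. Nash blow-ups and Euler obstructions commute with smooth pullback. So $\tilde T$, with its natural $\CC^*$-action, induces a bundle $T'$ of rank $e$ on the Nash blow-up $\nu:\tilde Z_m\to Z_m$. By the Euler sequence, the Nash bundle of $Z_m$ has total Chern class $c^*(T')(1+H)^{m+1}$. With our action on covectors, $\tilde T^\vee$ induces $T'^\vee(1)$. Since $c^e(T'^\vee(1))$ is $(-1)^e$ times the part of degree $e$ of $c^*(T')(1+H)^{-1}$, we get
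\[z(\Lambda_Z^{(m)})=\nu_*\bigl(c^e(T'^\vee(1))\cap[\tilde Z_m]\bigr)=(-1)^e\bigl\{(1+H)^{-m-2}\cap c_*(\Eu_{Z_m})\bigr\}_m\;.\]
Let $\beta_m\in F(P_m)$ be induced by $\beta$. Summing over $Z$ gives
\begin{equation}\label{zbeta}
z(\Lambda^{(m)})=(-1)^d\bigl\{(1+H)^{-m-2}\cap c_*(\beta_m)\bigr\}_m\;.
\end{equation}

Consider the projective bundle $\pi:\tilde P=\PP(\cO_P(-1)\oplus\cO^{m+1})\to P$. The natural proper map $\sigma:\tilde P\to P_m$ pulls $H$ back to the tautological class, which we also call $H$. The divisor $\tilde P_0=P\times\PP^m$ has class $H-h$, and $\sigma$ identifies its complement with $P_m\setminus(X\times\PP^m)$. So by (V4),
\[\beta_m=1_{X\times\PP^m}-\sigma_*\gamma\;,\qquad\gamma=\pi^*\mu_X-1_{\tilde P_0}\cdot\pi^*\mu_X\;.\]
By (\ref{smooth}) for $X\times\PP^m\to X$, the first term contributes
\[q_{m*}\bigl((1+H)^{-m-2}\cap c_*(1_{X\times\PP^m})\bigr)=\Bigl(\int_{\PP^m}\frac1{1+H}\Bigr)c_*(1_X)=(-1)^mc_*(1_X)\;.\]
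By (\ref{smooth}) for $\tilde P\to P$ and $\tilde P_0\to P$,
\begin{align*}
c_*(\gamma)&=\bigl((1+H-h)-(H-h)\bigr)(1+H)^{m+1}\cap\pi^!c_*(\mu_X)\\
&=(1+H)^{m+1}\cap\pi^!c_*(\mu_X)\;.
\end{align*}
Integration over the fibers of $\pi$ sends $H^{m+1+j}$ to $h^j$ for $j\geq0$, and lower powers of $H$ to zero. Hence
\[\pi_*\bigl((1+H)^{-m-2}\cap c_*(\gamma)\bigr)=(-1)^{m+1}(1+h)^{-1}\cap c_*(\mu_X)\;.\]
Since $q_m\circ\sigma=q\circ\pi$, the proposition follows from (\ref{zbeta}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abs} and Theorem \ref{thm:main}]
Propositions \ref{prop:A} and \ref{prop:B} give the component of (\ref{abs}) in $H_m(X)$ for every $m\geq0$. This proves Corollary \ref{cor:abs}.

Now let $f$ and $\alpha$ be arbitrary, and write $\alpha=g_*\alpha'$ with $g:Y'\to Y$ proper, $Y'$ smooth and $\alpha'$ locally constant. Each of the three terms of (\ref{main}) is the push forward of the same term for the base change $f'$ and the function $\alpha'$. This follows from base change for $f^!$ and for constructible functions, (V1), the covariance of $c_*$ and the projection formula. So we may assume that $Y$ is a connected manifold and $\alpha=1_Y$. Then (V3) and (\ref{virt}) give
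\[c^*(T_f)\cap f^!\bigl(c^*(TY)\cap[Y]\bigr)=c^*(T_X)\cap[X]^{\vir}\;.\]
By (V3) the right hand sides of (\ref{main}) and (\ref{abs}) also agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sp}]
Let $t:\mathcal{M}\to\CC$ be the deformation to the normal cone, and let $\tilde\alpha$ be the pullback of $\alpha\in F(Y)$ to $\mathcal{M}$. The special fiber $j:C_XY\hookrightarrow\mathcal{M}$ is a regular embedding of codimension one with trivial normal bundle. Theorem \ref{thm:main} and (V2) give
\[j^!c_*(\tilde\alpha)=c_*(j^*\tilde\alpha+\phi_t\tilde\alpha)=c_*(\psi_t\tilde\alpha)=c_*(Sp_{X\backslash Y}\alpha)\;.\]
By (\ref{smooth}), the restriction of $c_*(\tilde\alpha)$ to $Y\times\CC^*$ is the pullback of $c_*(\alpha)$. So the left hand side is $sp(c_*(\alpha))$.

For a regular embedding we conclude as in \cite{Sch}. One has $i^!=0^!\circ sp$, and (\ref{smooth}) for $\pi:N\to X$ gives $c_*(i^*\alpha)=c^*(N)^{-1}\cap0^!c_*(\pi^*i^*\alpha)$. Subtraction yields (\ref{old}).
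\end{proof}

\begin{rem}\label{rem:unbounded}
On a non-compact space the fibers of $\Ob_f$ can be unbounded, even for a local complete intersection morphism. Theorem \ref{thm:main} still applies to every relatively compact open set $U\subset X$, and all its terms commute with restriction. Since $H^{BM}_*(X,\mathbb{Q})=\varprojlim_UH^{BM}_*(U,\mathbb{Q})$, these terms define rational classes on $X$ which satisfy (\ref{main}). We do not claim an integral statement in this case.
\end{rem}

\section{Milnor classes}

Let $X$ be a local complete intersection, of bounded embedding dimension in the analytic context. Then $[X]^{\vir}=[X]$. With the sign convention of \cite{Sch}, the Milnor class is
\[M_0(X)=c^*(T_X)\cap[X]-c_*(1_X)\;.\]
The image of $q:P_X\to X$ is the singular locus. For a connected component $S$ of it, put
\[M_0(X,S)=q_*\Bigl(c^*(\cO(1))^{-1}\cap c_*\bigl(\mu_X|_{q^{-1}(S)}\bigr)\Bigr)\in H_*(S)\;.\]
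By Corollary \ref{cor:abs}, $M_0(X)$ is the sum of these classes. The localization in \cite[\S2]{Sch} uses an ambient manifold, whereas $M_0(X,S)$ depends only on the germ of $X$ along $S$.

For an isolated singular point $x$, the degree of $M_0(X,x)$ is computed in \cite[\S3]{CCMS}. It equals $\chi(M_x)-1$, with $M_x$ the Milnor fiber. So Suwa's formula \cite{Su}
\[M_0(X)=\sum_x\bigl(\chi(M_x)-1\bigr)[x]\]
holds for every such $X$ with isolated singularities.

Here is an example without an ambient smooth scheme. There is a double structure $X$ on $\PP^2$ with nilpotent ideal $\cO(-3)$ and trivial Picard group \cite[III, Ex.5.9]{Ha}. It admits no embedding into a smooth separated scheme, since the complement of an affine open set meeting $X$ would define a non-trivial line bundle on $X$. Locally $X$ is given by $z^2=0$ in a smooth threefold. Thus $P_X=\PP^2$, the tautological bundle is $\cO_{\PP^2}(6)$, and $\mu_X=1$. With $\ell$ the class of a line, (\ref{abs}) becomes the identity
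\[2\,\frac{(1+\ell)^3(1+3\ell)}{1+6\ell}-(1+\ell)^3=\frac{(1+\ell)^3}{1+6\ell}\;.\]

Next let $X$ be compact and virtually smooth. The degree of $c^*(T_X)\cap[X]^{\vir}$ is the virtual Euler characteristic $e^{\vir}(X)$ of Fantechi-G\"ottsche \cite{FG}. Jiang-Thomas \cite{JT} obtained $e^{\vir}(X)$ and $\chi(X)$, up to sign, from different localizations on the cone $D$. Corollary \ref{cor:abs} computes the difference:
\[e^{\vir}(X)-\chi(X)=\int_{P_X}c^*(\cO(1))^{-1}\cap c_*(\mu_X)\;.\]
In particular this is a Gauss-Bonnet formula for every compact complex space which is a local complete intersection.

We end with the functoriality of Milnor classes. Let $f:X\to Y$ be a local complete intersection morphism between local complete intersections as above. Then $f^![Y]=[X]$ and $c^*(T_X)=c^*(T_f)\,c^*(f^*T_Y)$. Theorem \ref{thm:main} for $\alpha=1_Y$ therefore gives
\[M_0(X)=c^*(T_f)\cap f^!M_0(Y)+q_*\Bigl(c^*(\cO(1))^{-1}\cap c_*\bigl(\mu_f(1_Y)\bigr)\Bigr)\;.\]
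For smooth $f$ the last term vanishes, and one recovers the pullback formula of \cite[\S2]{Sch}.

\end{document}
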